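\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frqq}{\mathfrak{q}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}

\begin{document}

\title[The nonvanishing hypothesis for $\GL_n(\C)\times\GL_n(\C)$]
{A short proof of the nonvanishing hypothesis for $\GL_n(\C)\times\GL_n(\C)$}
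\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dong and Xue proved the nonvanishing hypothesis for Rankin-Selberg convolutions for $\GL_n(\C)\times\GL_n(\C)$ at the central critical point. We give a short proof, which applies to every critical point of a compatible pair of weights. The pairing in question is shown to be a nonzero multiple of the squared $L^2$-norm of a matrix coefficient of a compact group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The nonvanishing hypothesis asserts that the archimedean factor in the cohomological expression of a critical L-value is not zero. Sun \cite{Sun} proved it for $\GL_n\times\GL_{n-1}$. For $\GL_n(\C)\times\GL_n(\C)$, where the question goes back to Greni\'e \cite{Gre}, Dong and Xue \cite{DX} proved it at the central critical point. Jin, Liu and Sun \cite{JLS} reached the other critical points, and all generic cohomological representations, through their archimedean period relations. Jin and Tian \cite{JT} then evaluated the factor exactly, using those relations and the formulas of Ishii and Miyazaki \cite{IM}. The purpose of this paper is to give a direct proof of the theorem of Dong and Xue.

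Let $n\geq 2$. Take a topological field $\K$ isomorphic to $\C$, with its two isomorphisms $\iota_1,\iota_2:\K\to\C$. Put
\[
G:=\GL_n(\K),\qquad K:=\mathrm U(n),\qquad \tilde K:=\mathrm{GU}(n)=\K^\times K.
\]
The map $(\iota_1,\iota_2)$ embeds $G$ in its complexification $G_\C:=\GL_n(\C)\times\GL_n(\C)$. We also embed $G$ diagonally in $G^3$. Let $B\subset P\subset G$ be the upper triangular Borel subgroup and the standard parabolic subgroup of type $(n-1,1)$. Gothic letters denote complexified Lie algebras, and a subscript $0$ indicates the Lie algebra before complexification. Induction is always smooth and \emph{unnormalized}, and linear functionals are continuous.

Write $E_\lambda$ for the irreducible algebraic representation of $\GL_n(\C)$ of highest weight $\lambda$. Let
\[
\mu=(\mu^L;\mu^R)=(\mu_1,\dots,\mu_n;\,w-\mu_n,\dots,w-\mu_1)\in\Z^{2n},\qquad \mu_1\geq\dots\geq\mu_n,
\]
be a pure weight, and put $F_\mu:=E_{\mu^L}\boxtimes E_{\mu^R}$. Up to isomorphism, $G$ has exactly one irreducible Casselman-Wallach representation $\pi_\mu$ which is unitarizable and tempered on $\mathrm{SL}_n(\K)$ and satisfies $\rmH^\bullet(\frg,\tilde K;\pi_\mu\otimes F_\mu^\vee)\neq0$. It is induced from the character
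\begin{equation}\label{char-B}
b\mapsto\prod_{i=1}^n\iota_1(b_{ii})^{\mu_i+n+1-2i}\,\iota_2(b_{ii})^{w-\mu_i}
\end{equation}
of $B$, see Section 3 of \cite{Clo} and Proposition 2.14 of \cite{Rag}. Let $\nu$ be a second pure weight, with $w'$ in place of $w$, and put $\kappa:=(w+w')/2$.

For $j\in\Z$, put
\[
l_1:=nj+\sum_{i=1}^n(\mu_i+\nu_i),\qquad l_2:=nj+2n\kappa-\sum_{i=1}^n(\mu_i+\nu_i),
\]
and let $I_j$ be induced from the character
\begin{equation}\label{char-P}
p\mapsto\iota_1\big((\det p)^jp_{nn}^{-l_1}\big)\,\iota_2\big((\det p)^jp_{nn}^{-l_2}\big)
\end{equation}
of $P$. We consider the following two cases, labelled as in \cite{DX}:
\begin{equation}\label{cases}
\text{(b)}\quad l_1\leq0\ \text{ and }\ l_2\geq n;\qquad\qquad
\text{(c)}\quad l_1\geq n\ \text{ and }\ l_2\leq0.
\end{equation}
In both, the coefficient system for $I_j$ is $V_j:=E_{\lambda(l_1)}\boxtimes E_{\lambda(l_2)}$, where
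\[
\lambda(l):=\begin{cases}(l-n+1-j,\,1-j,\dots,1-j),&\text{if }l\geq n;\\
(-j,\dots,-j,\,l-j),&\text{if }l\leq0.\end{cases}
\]
Define two representations of $G^3$ by
\[
\pi_\xi:=\pi_\mu\,\hat\otimes\,\pi_\nu\,\hat\otimes\, I_j,\qquad
F_\xi:=F_\mu\otimes F_\nu\otimes V_j^\vee.
\]
With $b_n:=n(n-1)/2$ and $c_n:=n-1$, the relevant degree is
\[
d:=2b_n+c_n=n^2-1=\dim\frg/\tilde\frk .
\]
We shall prove the following.

\begin{thmA}
Let $j$ be an integer for which \textup{(b)} or \textup{(c)} holds. Let
\[
\phi_\pi\in\Hom_G(\pi_\xi,\C)\qquad\text{and}\qquad\phi_F\in\Hom_{G_\C}(F_\xi^\vee,\C)
\]
be nonzero. Then restriction to the diagonal, followed by $\phi_\pi\otimes\phi_F$, gives a nonzero map
\begin{equation}\label{map-ThmA}
\rmH^{d}(\frg^3,\tilde K^3;\pi_\xi\otimes F_\xi^\vee)\to\rmH^{d}(\frg,\tilde K;\C).
\end{equation}
\end{thmA}

Theorem A of \cite{DX} is the special case where $\mu$ and $\nu$ are compatible (see Section \ref{sec-range}), $\kappa\in\frac12+\Z$, $j=\frac12-\kappa$, and $\phi_\pi$ is the nonzero functional given by the Rankin-Selberg integrals \cite{Jac}. The extension to the other critical places is due to \cite{JLS}.

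The proof in \cite{DX} analyses minimal $K$-types and PRV components, establishes the convergence and positivity of an integral over $\mathrm{SL}_n(\K)$, and invokes a multiplicity one theorem of Sun and Zhu \cite{SZ}. None of this is needed below, nor are translation functors or Whittaker functions. We evaluate an explicit cocycle and obtain a vector of $\pi_\xi$ whose restriction to $K^3$ is a product $\overline{f_0}\,\overline{f_1}f_2$ of three finite dimensional matrix coefficients. On the other hand, $\phi_\pi$ is a generalized function, and its product with $\overline{f_0}f_2$ is forced by invariance to be a nonzero multiple of $f_1$. Thus the pairing is a nonzero multiple of $\int_{K^3}|f_1|^2$. Unlike \cite{JT}, we do not compute the constant.

The paper is arranged as follows. Section 2 expresses the inducing character of $\pi_\xi$ in terms of $F_\xi$. Section 3 describes the $G$-orbits on the underlying flag variety and introduces $f_0,f_1,f_2$. Section 4 shows that invariant functionals are determined on the open orbit. The cocycle is written down in Section 5, and Theorem A is deduced in Section 6.

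Finally, several ingredients are borrowed. Deriving nonvanishing from positivity is the idea of \cite{Sun}, although the positive quantity is different there. The open orbit is the basis of the study of Rankin-Selberg integrals by Li, Liu, Su and Sun \cite{LLSS}. The normal form in Lemma \ref{lemma-orbits} is due to Magyar, Weyman and Zelevinsky \cite{MWZ, Mag}, and the one-parameter subgroups in that lemma are a weak form of the attractive slices of \cite{Bri}. Section 4 follows the method of Bruhat \cite{Bru}. Tori in the stabilizers of boundary points are also used by Januszewski \cite{Jan}, who obtains multiplicity one for generic twists on $\GL_{n+1}\times\GL_n$. The cocycle is the one behind the standard computation of the cohomology of an induced representation, Theorem III.3.3 of \cite{BW}.

\section{Compatibility and the inducing character}

\subsection{Compatible weights}\label{sec-range}
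This subsection only checks that the setting of \cite{DX} falls under Theorem A. Consider the intervals
\[
J_r:=\Big[\max_{a+b=r+1}(\mu_a+\nu_b),\ \min_{a+b=r}(\mu_a+\nu_b)\Big],\qquad r=n,\,n+1,
\]
where $1\leq a,b\leq n$. In \cite{DX}, $\mu$ and $\nu$ are called \emph{compatible} if one of the conditions
\begin{equation}\label{compatible}
\{-j,\ 2\kappa+j-1\}\subset J_n,\qquad\qquad\{1-j,\ 2\kappa+j\}\subset J_{n+1}
\end{equation}
has a solution $j$. The solutions form an interval stable under $j\mapsto1-2\kappa-j$, so $\frac12-\kappa$ is then one of them. (The integral solutions are exactly the critical places, by Lemma 3.4 of \cite{DX}. We do not use this.)

Let $j$ be an integral solution. On summing the inequalities with $a+b=n+1$, the first condition gives (b) and the second gives (c). By Pieri's rule, $E_{\lambda(l_1)}$ occurs in $E_{\mu^L}\otimes E_{\nu^L}$ if $-j\in J_n$ in case (b), and if $1-j\in J_{n+1}$ in case (c). Passing to $\mu^R$ and $\nu^R$ replaces $J_n$ and $J_{n+1}$ by $2\kappa-J_{n+1}$ and $2\kappa-J_n$, so the other half of each condition says that $E_{\lambda(l_2)}$ occurs in $E_{\mu^R}\otimes E_{\nu^R}$. Hence a nonzero $\phi_F$ exists.

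\subsection{The inducing character}
Interchanging $\iota_1$ with $\iota_2$, and the two halves of $\mu$ and of $\nu$, does not change the representations $F_\mu$, $F_\nu$, $V_j$, $I_j$ of $G$. Hence it does not change $\pi_\mu$ or $\pi_\nu$ either. It interchanges (b) and (c). From now on we therefore assume (c), and identify $\K$ with $\C$ through $\iota_1$.

Put $Q:=B\times B\times P\subset G^3$, with standard Levi decomposition $Q=LU$, and put $Y:=Q\backslash G^3$. Then $\dim_\C\fru_0=\dim_\C Y=d$. For a character $\chi$ of $Q$, let
\[
I(\chi):=\{f\in C^\infty(G^3)\mid f(qx)=\chi(q)f(x)\text{ for }q\in Q,\ x\in G^3\},
\]
with $G^3$ acting by right translation. This is the space of smooth sections of an equivariant line bundle $\CL_\chi$ on $Y$. Since $G^3=QK^3$, restriction identifies it with the space of smooth functions on $K^3$ obeying the same rule under $Q\cap K^3$.

Let $\delta(q)$ be the complex determinant of $\Ad(q)$ on $\fru_0$. Then $\CL_{\delta\bar\delta}$ is the bundle of densities, and $f\mapsto\int_{K^3}f(k)\,\mathrm dk$ is a $G^3$-invariant functional on $I(\delta\bar\delta)$.

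Separating the two factors of $G_\C$, write $F_\xi=F_1\otimes F_2$, where $F_1$ is an irreducible holomorphic representation of $G^3$ and $F_2$ is an irreducible antiholomorphic one. Choose highest weight vectors $e_1\in F_1$ and $u_2\in F_2^\vee$.

\begin{lemma}\label{lemma-character}
There are a holomorphic character $\alpha$ and an antiholomorphic character $\beta$ of $Q$ such that
\[
q.e_1=\alpha(q)e_1,\qquad q.u_2=\beta(q)^{-1}u_2\qquad(q\in Q),
\]
and $\pi_\xi=I(\delta\alpha\beta)$.
\end{lemma}

\begin{proof}
On the third factor of $G^3$, the highest weights of $F_1$ and $F_2^\vee$ are $(j-1,\dots,j-1,j-1+n-l_1)$ and $(-j,\dots,-j,l_2-j)$. In each the first $n-1$ entries agree, so both highest weight lines are stable under $Q$. The values of $\delta$, $\alpha$, $\beta$ on the factor $P$ are
\[
(\det p)\,p_{nn}^{-n},\qquad(\det p)^{j-1}p_{nn}^{\,n-l_1},\qquad\overline{(\det p)^jp_{nn}^{-l_2}},
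\]
and their product is \eqref{char-P}. On the first factor $B$ the values are
\[
\prod_i b_{ii}^{\,n+1-2i},\qquad\prod_i b_{ii}^{\,\mu_i},\qquad\prod_i\overline{b_{ii}}^{\,w-\mu_i},
\]
and their product is \eqref{char-B}. The second factor is the same with $\nu$ for $\mu$. Lastly, the completed tensor product of three induced representations is induced from the product of the three characters.
\end{proof}

\section{Orbits and finite dimensional representations}

\subsection{Two flags and a line}
Let $g\in G$ act by $v\mapsto vg^{-1}$ on the space $V$ of row vectors of length $n$. Then $G=\GL(V)$, and $Y$ is the variety of triples consisting of two complete flags and a line in $V$. For $y\in Y$, write $G_y$ for the stabilizer and $N_y:=T_yY/T_y(G.y)$ for the normal space to the orbit, a complex vector space.

\begin{lemma}\label{lemma-orbits}
The group $G$ has finitely many orbits on $Y$. If $G.y$ is not open, there is an algebraic homomorphism $\tau:\C^\times\to G_y$ whose weights on $N_y$ are nonnegative and not all zero.
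\end{lemma}

\begin{proof}
Let $\C v$ be the line of $y$, and let $\frb_0,\frb_0'\subset\frgl(V)$ be the stabilizers of its flags. By the Bruhat decomposition, the two flags come from two orderings of a single basis $\epsilon_1,\dots,\epsilon_n$. Write $a\prec b$ if $\epsilon_a$ strictly precedes $\epsilon_b$ in both orderings, and let $\epsilon_{ab}$ be the matrix unit sending $\epsilon_b$ to $\epsilon_a$. The $\epsilon_{ab}$ with $a\preceq b$ form a basis of $\frb_0\cap\frb_0'$, and the $\epsilon_{ba}$ with $a\prec b$ form a basis of $\frgl(V)/(\frb_0+\frb_0')$.

Let $S$ be the set of maximal elements, for $\prec$, among the indices of the nonzero coordinates of $v$. Then $v=\sum_{s\in S}\epsilon_s'$ with $\epsilon_s'\in\C^\times\epsilon_s+\sum_{a\prec s}\C\epsilon_a$. Replacing each $\epsilon_s$ by $\epsilon_s'$ changes neither flag, so we may assume that $v=\sum_{s\in S}\epsilon_s$. The orbit of $y$ is thus determined by the two orderings and $S$. This proves finiteness.

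Put $D:=\{a\mid a\preceq s\text{ for some }s\in S\}$, so that $(\frb_0\cap\frb_0')v$ is spanned by the $\epsilon_a$ with $a\in D$. Forgetting the line gives an exact sequence of $G_y$-modules
\[
0\to\Hom\big(\C v,\ V/(\frb_0\cap\frb_0')v\big)\to N_y\to\frgl(V)/(\frb_0+\frb_0')\to0.
\]
Here the right term is the normal space to the orbit of the pair of flags, and the left term is the normal space in $\mathbb P(V)$ to the orbit of $\C v$ under the stabilizer of that pair. Define $\tau(t)\epsilon_a:=t^{m_a}\epsilon_a$, where
\[
m_a:=\begin{cases}-1,&\text{if }a\in D\setminus S;\\ \ \ 0,&\text{if }a\in S;\\ \ \ 1,&\text{if }a\notin D.\end{cases}
\]
Then $\tau$ fixes $y$. Its weights on the left term all equal $1$. Its weights on the right term are the $m_b-m_a$ with $a\prec b$. These are nonnegative, because either $b\notin D$, or $b\in D$ and then $a\in D\setminus S$.

Suppose that all weights vanish. Then $D=\{1,\dots,n\}$. Also $D=S$, since any $a\in D\setminus S$ satisfies $a\prec s$ for some $s\in S$ and gives the weight $1$. As no two elements of $S$ are comparable, both terms are zero. So $N_y=0$ and the orbit is open.
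\end{proof}

Since $Y$ is irreducible, it follows that there is a unique open orbit $Y^\circ$, and that it is dense.

\subsection{Three matrix coefficients}
Fix a $K^3$-invariant Hermitian inner product $\langle\,,\rangle$ on $F_1$, linear in the first variable. For nonzero vectors $v_1\in F_1^G$ and $v_2\in F_2^G$, put
\[
f_1(x):=\langle x^{-1}.e_1,v_1\rangle,\qquad f_2(x):=u_2(x.v_2)\qquad(x\in G^3).
\]

Next let $F_0:=\wedge^d\frg_0^3$, the exterior power being taken over $\C$. This is a holomorphic representation of $G^3$. We give it the inner product induced by the form $\operatorname{tr}(Z\overline{Z'}^{\,\mathrm t})$ on each copy of $\frg_0=\frgl_n(\C)$. Let $e_0$ span $\wedge^d\fru_0$, so that $q.e_0=\delta(q)e_0$ for $q\in Q$. Fix a real basis $X_1,\dots,X_d$ of the traceless Hermitian matrices, embedded diagonally in $\frg_0^3$. It is a complex basis of $\mathfrak{sl}_n(\C)$, so $v_0:=X_1\wedge\dots\wedge X_d$ lies in $F_0^G$. Put
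\[
f_0(x):=\langle x^{-1}.e_0,v_0\rangle\qquad(x\in G^3).
\]
By unitarity,
\begin{equation}\label{conjugate}
\langle k.v_i,e_i\rangle=\overline{f_i(k)}\qquad(k\in K^3,\ i=0,1).
\end{equation}

\begin{lemma}\label{lemma-coefficients}
We have $f_0\in I(\delta^{-1})^G$, $f_1\in I(\alpha^{-1})^G$ and $f_2\in I(\beta)^G$. The function $f_1$ is holomorphic, and none of the three has a zero over $Y^\circ$. Moreover, $F_1^G$ and $F_2^G$ have dimension at most one.
\end{lemma}

\begin{proof}
For $i=0,1$, the functional $\langle\,\cdot\,,v_i\rangle$ is a $K$-fixed vector of the holomorphic representation $F_i^\vee$, and is therefore $G$-fixed. The transformation rules and the holomorphy now follow from the definitions.

A $G$-invariant section which vanishes at one point of $Y^\circ$ vanishes identically. Since $F_1$ and $F_2$ are irreducible, $f_1$ and $f_2$ are nonzero, so they have no zero over $Y^\circ$. For a fixed $x$ over $Y^\circ$, this says that the antilinear form $v_1\mapsto f_1(x)$ on $F_1^G$ and the linear form $v_2\mapsto f_2(x)$ on $F_2^G$ are injective. The last assertion follows.

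It remains to treat $f_0$. Write $Z=Z^-+Z^0+Z^+$ according to the orthogonal decomposition $\frg_0^3=\fru_0^-\oplus\frl_0\oplus\fru_0$, where $\fru_0^-$ is the transpose of $\fru_0$. Let $k\in K^3$ lie over $Y^\circ$, and put $Z_i:=\Ad(k)X_i$. Openness of the orbit means that $\frqq_0+\Ad(k)\mathfrak{sl}_n(\C)=\frg_0^3$. Hence $Z_1^-,\dots,Z_d^-$ is a complex basis of $\fru_0^-$. Each $Z_i$ is Hermitian, so $Z_i^+$ is the conjugate transpose of $Z_i^-$. Thus $Z_1^+,\dots,Z_d^+$ is a complex basis of $\fru_0$, and
\[
\overline{f_0(k)}=\langle Z_1\wedge\dots\wedge Z_d,e_0\rangle=\langle Z_1^+\wedge\dots\wedge Z_d^+,e_0\rangle\neq0.\qedhere
\]
\end{proof}

Note that $\Hom_{G_\C}(F_\xi^\vee,\C)=F_1^G\otimes F_2^G$. By the lemma, we can and do choose $v_1$ and $v_2$ so that $\phi_F$ is evaluation at $v_1\otimes v_2$.

\section{Infinite dimensional representations}

The existence of the holomorphic invariant $f_1$ has the following consequence.

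\begin{prop}\label{prop-unique}
Let $\gamma$ be any antiholomorphic character of $Q$. A nonzero element of $\Hom_G(I(\delta\alpha\gamma),\C)$ is nonzero on some section supported in $Y^\circ$. Moreover,
\[
\dim\Hom_G(I(\delta\alpha\gamma),\C)\leq1.
\]
\end{prop}

A \emph{generalized section} of a vector bundle $\CE$ is a functional on the compactly supported smooth $\CE^\vee$-valued densities. On a homogeneous space, an invariant generalized section of an equivariant bundle is smooth. It is therefore determined by its value at one point, and that value is fixed by the stabilizer. We also need the following classical observation of Bruhat \cite{Bru}, see also \cite{KV}.

\begin{lemma}\label{lemma-Bruhat} \emph{(Bruhat)}
Let $\CE$ be a $G$-equivariant line bundle on $Y$, and let the orbit $O=G.y$ be closed in a $G$-stable open set $Y'\subset Y$. Suppose that $\CE|_{Y'}$ has a nonzero invariant generalized section supported in $O$. Then for some $r\geq0$ there is a nonzero $G_y$-fixed vector in
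\begin{equation}\label{symbol}
\Sym^r(N_y\oplus\overline{N_y})\otimes\det N_y\otimes\overline{\det N_y}\otimes\CE_y.
\end{equation}
\end{lemma}

\begin{proof}
Take local real coordinates $(z,z')$ with $O=\{z=0\}$. By Schwartz's structure theorem, the section is locally a finite sum $\sum_IT_I(z')\,\partial_z^I\Delta(z)$, where $\Delta$ is the Dirac function. By invariance, the largest order $r=|I|$ occurring near a point is the same at all points of $O$. The terms of order $r$ patch together to a nonzero invariant generalized section of the homogeneous bundle on $O$ with fiber \eqref{symbol}. Indeed, modulo terms of lower order, the derivatives transform by $\Sym^r(N_y\otimes_\R\C)$, and $\Delta$ transforms by the absolute value of the real determinant on $N_y$. The value of this section at $y$ is the required vector.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-unique}]
An element $\phi$ of $\Hom_G(I(\delta\alpha\gamma),\C)$ is an invariant generalized section of
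\[
\CE:=\CL_{\alpha^{-1}}\otimes\CL_{\bar\delta\gamma^{-1}}.
\]
Suppose that $\phi$ is nonzero but vanishes on $Y^\circ$. Choose an orbit $O=G.y$ of maximal dimension in its support. The finitely many other orbits in the support have closed union, so Lemma \ref{lemma-Bruhat} applies on the complement of that union. Since $O$ is not open, we may take $\tau$ as in Lemma \ref{lemma-orbits}. The sum $\sigma$ of its weights on $N_y$ is positive. As $\alpha^{-1}$ is holomorphic and $\bar\delta\gamma^{-1}$ is antiholomorphic, $\tau(t)$ acts on the fibers of the two factors of $\CE$ at $y$ by $t^a$ and $\bar t^{\,b}$, for some integers $a$ and $b$.

We claim that $a\geq0$. The holomorphic section $f_1$ of $\CL_{\alpha^{-1}}$ is nonzero and $G$-invariant, so it has the same finite order of vanishing at all points of $O$. Its first nonzero Taylor term at $y$ therefore involves only the coordinates normal to $O$. This term is a nonzero $G_y$-equivariant polynomial map $N_y\to(\CL_{\alpha^{-1}})_y$. Hence $a$ is a sum, possibly empty, of weights of $\tau$ on $N_y$, and the claim follows.

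Consequently every character of $\C^\times$ occurring in \eqref{symbol} has the form $t^c\,\bar t^{\,c'}$ with $c\geq\sigma+a>0$. None of them is trivial, which contradicts Lemma \ref{lemma-Bruhat}. This proves the first assertion. The second follows, because the invariant generalized sections of a line bundle on the homogeneous space $Y^\circ$ form a space of dimension at most one.
\end{proof}

\section{A relative Lie algebra cocycle}

We regard a relative cochain as an alternating $\R$-multilinear map on the real Lie algebra. We regard elements of $\pi_\xi\otimes F_\xi^\vee$ as $F_\xi^\vee$-valued functions on $G^3$, with the action $(g.\Phi)(x)=g.\Phi(xg)$.

\begin{prop}\label{prop-cocycle}
There is a cocycle $\Omega\in C^d(\frg^3,\tilde K^3;\pi_\xi\otimes F_\xi^\vee)$ such that the vector $f:=(1\otimes\phi_F)\,\Omega(X_1,\dots,X_d)$ of $\pi_\xi$ satisfies
\[
f(k)=2^d\,\overline{f_0(k)}\,\overline{f_1(k)}\,f_2(k)\qquad(k\in K^3).
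\]
\end{prop}

\begin{proof}
By Lemma \ref{lemma-character}, evaluation at $1$ is a $Q$-homomorphism from $\pi_\xi\otimes F_\xi^\vee$ to $W:=\C_{\delta\alpha\beta}\otimes F_\xi^\vee$. Together with restriction to $\frqq$, it gives a map of complexes
\begin{equation}\label{Shapiro}
C^\bullet(\frg^3,\tilde K^3;\pi_\xi\otimes F_\xi^\vee)\to C^\bullet(\frqq,Q\cap\tilde K^3;W).
\end{equation}
This map is bijective by Frobenius reciprocity, since $G^3=Q\tilde K^3$ and $\frg^3/\tilde\frk^3=\frqq/(\frqq\cap\tilde\frk^3)$.

Put $u_i:=\langle\,\cdot\,,e_i\rangle\in F_i^\vee$ for $i=0,1$. The group $L\cap K^3$ acts on $u_0$ by $\delta^{-1}$ and on $u_1$ by $\alpha^{-1}$. By holomorphy, so does $L$. Thus $L$ acts by $\delta$ on $u:=u_1\otimes u_2$, viewed as an element of $W$. Define
\[
\omega(Z_1,\dots,Z_d):=u_0(Z_1\wedge\dots\wedge Z_d)\,u\in W\qquad(Z_i\in\frqq_0).
\]
This cochain is $L$-equivariant, and it vanishes when some $Z_i$ lies in $\frl_0$. So it belongs to $C^d(\frqq,L;W)$. As $Q\cap\tilde K^3\subset L$, it lies in the right side of \eqref{Shapiro}.

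The coboundary of $\omega$ belongs to $C^{d+1}(\frqq,L;W)$, and hence is determined by its restriction to $\fru_0$. On $\fru_0$, the form $\omega$ and the bracket are $\C$-multilinear. The map $Z\mapsto Z.u=(Z.u_1)\otimes u_2$ is $\C$-linear on $\fru_0$ as well, because $U$ fixes $u_2$ and $F_1^\vee$ is holomorphic. The restricted coboundary is thus an alternating $\C$-multilinear map of degree $d+1$ on a complex space of dimension $d$, and so it is zero. Therefore $\omega$ is a cocycle. Let $\Omega$ be its preimage under \eqref{Shapiro}.

Let $k\in K^3$ and $Z_i:=\Ad(k)X_i$. We use the decomposition from the proof of Lemma \ref{lemma-coefficients}. The element $Z_i^--Z_i^+$ is skew-Hermitian, so $Z_i$ is congruent modulo $\frk_0^3$ to $Z_i^0+2Z_i^+\in\frqq_0$. Since $u_0$ depends only on the $\fru_0$-components,
\[
\Omega(Z_1,\dots,Z_d)(1)=2^d\langle k.v_0,e_0\rangle\,u.
\]
By $K^3$-equivariance,
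\[
\Omega(X_1,\dots,X_d)(k)=2^d\langle k.v_0,e_0\rangle\,k^{-1}.u\in F_\xi^\vee.
\]
Evaluating at $v_1\otimes v_2$, we get $f(k)=2^d\langle k.v_0,e_0\rangle\langle k.v_1,e_1\rangle\,u_2(k.v_2)$. Now apply \eqref{conjugate}.
\end{proof}

\section{Proof of Theorem A}

Take $\Omega$ and $f$ as in Proposition \ref{prop-cocycle}. The map \eqref{map-ThmA} sends the class of $\Omega$ to the class of a cochain whose value at $(X_1,\dots,X_d)$ is $\phi_\pi(f)$. The complex $C^\bullet(\frg,\tilde K;\C)$ has zero differential, since the bracket of two Hermitian matrices lies in $\frk_0$. So it suffices to show that $\phi_\pi(f)\neq0$.

By Lemmas \ref{lemma-character} and \ref{lemma-coefficients}, the formulas
\[
\psi(h):=\phi_\pi\big(\overline{f_0}\,f_2\,h\big),\qquad
\psi'(h):=\int_{K^3}f_1(k)h(k)\,\mathrm dk
\]
define two $G$-invariant functionals on $I(\delta\alpha\bar\delta)$. By Proposition \ref{prop-unique} with $\gamma=\beta$, the functional $\phi_\pi$ is nonzero on some section supported in $Y^\circ$. We may divide this section by $\overline{f_0}f_2$, which has no zero over $Y^\circ$. Hence $\psi\neq0$.

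On $Q\cap K^3$ we have $\delta\alpha\bar\delta=\alpha=\overline{\alpha^{-1}}$. So there is an element $h_0\in I(\delta\alpha\bar\delta)$ which agrees with $\overline{f_1}$ on $K^3$, and
\[
\psi'(h_0)=\int_{K^3}|f_1(k)|^2\,\mathrm dk>0.
\]
Proposition \ref{prop-unique} with $\gamma=\bar\delta$ now gives $\psi=c\,\psi'$ for some $c\neq0$. By Proposition \ref{prop-cocycle}, the elements $f$ and $2^d\,\overline{f_0}f_2h_0$ of $\pi_\xi$ agree on $K^3$, and hence are equal. We conclude that
\[
\phi_\pi(f)=2^d\,\psi(h_0)=2^d\,c\int_{K^3}|f_1(k)|^2\,\mathrm dk\neq0.
\]
Theorem A is proved. \qed

\begin{thebibliography}{MWZ}

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Math. Surveys Monogr. \textbf{67}, Amer. Math. Soc., 2000.

\bibitem[Bri]{Bri} M.~Brion, \emph{Rational smoothness and fixed points of torus actions}, Transform. Groups \textbf{4} (1999), 127--156.

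\bibitem[Bru]{Bru} F.~Bruhat, \emph{Sur les repr\'esentations induites des groupes de Lie}, Bull. Soc. Math. France \textbf{84} (1956), 97--205.

\bibitem[Clo]{Clo} L.~Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and L-functions, Vol.~I, Academic Press, 1990, 77--159.

\bibitem[DX]{DX} C.-P.~Dong and H.~Xue, \emph{On the nonvanishing hypothesis for Rankin-Selberg convolutions for $\GL_n(\C)\times\GL_n(\C)$}, Represent. Theory \textbf{21} (2017), 151--171; arXiv:1612.09107.

\bibitem[Gre]{Gre} L.~Greni\'e, \emph{Critical values of automorphic L-functions for $\GL(r)\times\GL(r)$}, Manuscripta Math. \textbf{110} (2003), 283--311.

\bibitem[IM]{IM} T.~Ishii and T.~Miyazaki, \emph{Calculus of archimedean Rankin-Selberg integrals with recurrence relations}, arXiv:2006.04095.

\bibitem[Jac]{Jac} H.~Jacquet, \emph{Archimedean Rankin-Selberg integrals}, in: Automorphic forms and L-functions II. Local aspects, Contemp. Math. \textbf{489}, Amer. Math. Soc., 2009, 57--172.

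\bibitem[Jan]{Jan} F.~Januszewski, \emph{Continuity and non-vanishing of cohomologically induced functionals}, arXiv:2612.49121.

\bibitem[JLS]{JLS} Y.~Jin, D.~Liu and B.~Sun, \emph{Archimedean period relations for Rankin-Selberg convolutions}, arXiv:2412.18805.

\bibitem[JT]{JT} Y.~Jin and Z.~Tian, \emph{Archimedean modular symbols for Rankin-Selberg convolutions of $\GL_n(\C)\times\GL_n(\C)$ and $\GL_n(\C)\times\GL_{n+1}(\C)$}, arXiv:2607.19133.

\bibitem[KV]{KV} J.~A.~C.~Kolk and V.~S.~Varadarajan, \emph{On the transverse symbol of vectorial distributions and some applications to harmonic analysis}, Indag. Math. (N.S.) \textbf{7} (1996), 67--96.

\bibitem[LLSS]{LLSS} J.-S.~Li, D.~Liu, F.~Su and B.~Sun, \emph{Rankin-Selberg convolutions for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ for principal series representations}, Sci. China Math. \textbf{66} (2023), 2203--2218.

\bibitem[Mag]{Mag} P.~Magyar, \emph{Bruhat order for two flags and a line}, J. Algebraic Combin. \textbf{21} (2005), 71--101.

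\bibitem[MWZ]{MWZ} P.~Magyar, J.~Weyman and A.~Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. \textbf{141} (1999), 97--118.

\bibitem[Rag]{Rag} A.~Raghuram, \emph{Critical values of Rankin-Selberg L-functions for $\GL_n\times\GL_{n-1}$ and the symmetric cube L-functions for $\GL_2$}, Forum Math. \textbf{28} (2016), 457--489.

\bibitem[Sun]{Sun} B.~Sun, \emph{The nonvanishing hypothesis at infinity for Rankin-Selberg convolutions}, J. Amer. Math. Soc. \textbf{30} (2017), 1--25.

\bibitem[SZ]{SZ} B.~Sun and C.-B.~Zhu, \emph{Multiplicity one theorems: the Archimedean case}, Ann. of Math. (2) \textbf{175} (2012), 23--44.

\end{thebibliography}

\end{document}
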